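# Hausdorff and box counting dimensions of interval repellers with critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hausdorff dimension and the capacity are shown to be equal for every transitive repeller of a smooth interval map with non-flat critical points. No expansion is assumed: cycles may be neutral, and critical points may recur in any way. Examples show that the equality can fail if a critical point is flat or if the derivative is only Hölder continuous.

## 1 Introduction

Counting boxes gives the capacity $\beta_C$ of a strange set, while the thermodynamic formalism usually gives its Hausdorff dimension $\beta_H$. An old conjecture is that the two agree for sets produced by smooth dynamics [1]. Mainieri [2] gave a thermodynamic argument for this when the set has an exponentially decaying scaling function, and noted that the argument does not apply to intermittent maps.

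For uniformly expanding conformal maps the equality is a theorem, proved by Falconer [3] in class $C^{1+\alpha}$ and by Gatzouras and Peres [4] in class $C^1$. On the interval it has been extended to weaker forms of expansion. Hofbauer [5] and Urbański [6] allow neutral fixed points, but no critical points. Dobbs [7] allows critical points that are not recurrent. Rivera-Letelier and Shen [8, Theorem F] allow recurrence for $C^3$ maps without neutral cycles, under a weak hyperbolicity condition, which holds when the derivatives along the critical orbits tend to infinity. The last two are the closest earlier results. In the complex plane, Avila and Lyubich [9] proved the equality for Feigenbaum Julia sets.

This paper removes the hypotheses on cycles and critical orbits for interval maps. The capacity of a set of zero length is controlled by its gaps [10]. Following the strategy of Bishop and Jones for Kleinian groups [11], we turn a large supply of gaps into a large expanding subset. This requires undistorted copies of a fixed part of the set next to the gaps, and a recurrent critical point can destroy such copies. The new step is to show that the harmful passages near critical points are few compared with the logarithm of the size of the gap. The tools are a real form of the puzzle of Branner and Hubbard [12] and the cross-ratio and first entry methods of [13].

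Section 2 states the theorem and computes the capacity in two examples that mark its limits. Section 3 contains the proof.

## 2 Capacity of a non-hyperbolic repeller

Let $M$ be a finite union of compact intervals and let $0<\alpha\le1$. A map $f:M\to M$ is *non-flat of class $C^{1+\alpha}$* if near each point it has the form $\psi\circ\pi\circ\phi$. Here $\phi$ and $\psi$ are diffeomorphisms with $\alpha$-Hölder derivative, and $\pi(y)$ is $y$, $|y|^\ell$ or $\mathrm{sign}(y)|y|^\ell$ with $\ell>1$. Both turning and inflection points are allowed. The usual $C^2$ maps with non-flat critical points are included, with $\alpha=1$.

A *repeller* is a Cantor set $K=f(K)$ on which $f$ is topologically transitive, and such that:

* **(R1)** $f^{-1}(K)\cap U=K$ for some neighborhood $U$ of $K$ in $M$;
* **(R2)** $K$ is the set of points whose forward orbit stays in $X$, for some finite union $X\subset M$ of compact intervals.

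Both conditions hold if $K$ is the set of points that never leave some neighborhood of $K$. Neither says anything about derivatives.

The *gaps* are the components of $\mathbb R\setminus K$, and sums over gaps include only the bounded ones. The hyperbolic dimension $\beta_{\rm hyp}$ is the supremum of the Hausdorff dimensions of the compact invariant subsets of $K$ on which $f$ is uniformly expanding.

**Theorem.** *Let $K$ be a repeller of a non-flat map of class $C^{1+\alpha}$, and suppose that its gaps satisfy*
$$\sum_G|G|^\alpha<\infty .\tag{1}$$
*Then the capacity of $K$ exists and $\beta_C=\beta_H$. If $K$ has zero length, both are equal to $\beta_{\rm hyp}$.*

Condition (1) always holds when $\alpha=1$. For $\alpha<1$ it holds whenever the upper capacity is less than $\alpha$.

**Corollary.** *Let $f$ be $C^\infty$ with critical points of finite order, for instance a real polynomial. Then $\beta_C=\beta_H$ for every compact transitive set that satisfies* (R1).

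The corollary covers every basic set of the spectral decomposition [14]. A basic set consists of the points of a cycle of intervals $M$ all of whose neighborhoods have dense orbit in $M$. It contains all its preimages in $M$, except possibly critical points and points of $\partial M$, so it satisfies (R1).

We bound capacities through gaps. If $K$ has zero length and $\beta\le1$, the $r$-neighborhood of $K$ has length at most $2r+(2r)^{1-\beta}\sum|G|^\beta$. Hence
$$\sum_G|G|^\beta<\infty\quad\Longrightarrow\quad\overline{\beta}_C\le\beta .\tag{2}$$

*An intermittent example.* Fix $0<s<\alpha<1$ and choose $p$ with $ps>1+s/\alpha$. For $n\ge n_0$ take closed intervals $D_n$ of length $n^{-p}$ and open intervals $\Gamma_n$ of length $n^{-1/\alpha}$. Let $L$ be their total length, and lay them on $(0,L]$ from right to left in the order $D_{n_0},\Gamma_{n_0},D_{n_0+1},\dots$. For large $n_0$ we have $L<1/6$ and
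$$\sum_n(|D_n|/L)^s<1/2 .$$
Let $K\subset[0,L]$ be the compact set made of $0$ and of one increasing affine image of itself spanning each $D_n$. The last inequality gives $\beta_H\le s$.

The gaps of $K$ are the images of the $\Gamma_n$ under compositions of these affine maps, so $\sum|G|^\beta$ converges for every $\beta>\alpha$. The intervals $\Gamma_{n_0},\dots,\Gamma_n$ supply $n-n_0$ points of $K$ at mutual distance at least $n^{-1/\alpha}$. With (2) this gives $\beta_C=\alpha$.

Let $f(0)=0$, and let $f$ map $D_{n_0}$ onto $[0,L]$ and $D_{n+1}$ onto $D_n$ by increasing affine maps. On $\Gamma_{n+1}$ let $f'$ be linear on each half, match the neighboring slopes, and have integral $|\Gamma_n|$. Then $f'=1+O(1/n)$ on $D_n\cup\Gamma_n$ for $n>n_0$. For $y'$ in this set and $0\le y<y'$,
$$|f'(y)-f'(y')|\le \frac Cn\min\Big(1,\frac{|y-y'|}{|\Gamma_n|}\Big)\le C|y-y'|^\alpha .$$
Put $f(y)=y-|y|^{1+\alpha}$ just to the left of $0$, and continue the two branches affinely past their other ends. The extension farther from $K$ does not matter. Every interval of $K$ contains a small image of $K$ that an iterate maps onto $K$, so $f$ is transitive there.

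Thus $K$ is a repeller of a $C^{1+\alpha}$ map, with no critical point on it, and $\beta_H\le s<\alpha=\beta_C$. The threshold $\alpha$ for the capacity is therefore sharp.

*An example with a flat critical point.* Keep the same intervals and put $c=1-L$, $D=[1-2L,1]$ and $\Gamma=(1/3,1-2L)$. Let $f(y)=3y$ on $[0,1/3]$. On $D$ let $f$ be even about $c$ and increasing to the right of $c$, with $f(c)=0$. For $n=n_0+k$ it maps $c+D_n$ affinely onto $3^{-k}D$, and it maps $c+\Gamma_n$ onto $3^{-k}\Gamma$.

On $c+\Gamma_n$ take $f'$ to be a positive constant, joined to the neighboring slopes by a fixed smooth profile over a width $n^{-2p}$. Each derivative of $f$ is then bounded there by $3^{-k}$ times a polynomial in $n$. So $f$ is $C^\infty$ and flat at $c$.

The set $K$ of points that stay in $[0,1/3]\cup D$ is a repeller, made of $0$ and the sets $3^{-k}(K\cap D)$. The set $K\cap D$ consists of $c$ and of two affine images of itself with ratio $|D_n|/2L$ for each $n$. The same computation gives $\beta_H\le s<\alpha=\beta_C$.

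## 3 The equality of the two dimensions

If $K$ has positive length both dimensions are $1$, so assume that it has zero length. Since $\beta_{\rm hyp}\le\beta_H\le\underline\beta_C\le\overline\beta_C$, by (2) it suffices to prove
$$\sum_G|G|^\beta=\infty\quad\Longrightarrow\quad\beta_{\rm hyp}\ge\beta .\tag{3}$$
Fix such a $\beta>0$. We shall use the following consequence of transitivity.

**(T)** For fixed $\nu$, no sufficiently short interval whose interior meets $K$ is mapped into itself by $f^\nu$.

Indeed, $\nu$ short intervals cannot cover $K$. In particular no critical point in $K$ is periodic.

The first lemma adapts a standard argument that transitive interval maps are almost exact (compare [15, Appendix A]).

**Lemma 1.** *The sum in* (3) *diverges over the gaps in any open interval that meets $K$.*

*Proof.* Let $Z$ be the closed non-empty set of points near which the sum diverges, and suppose $Z\neq K$. Each gap in the image of an interval of $X$ is the image of a gap in that interval, and $f$ is Lipschitz. So if an open interval $I\subset X$ misses $Z$, the interior of $f(I)$ does too.

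Take $w_0\in K\setminus Z$ whose orbit $w_n$ is dense in $K$ and avoids $\partial X$ and the critical points. Let $I_n$ be the component of $(\operatorname{int}X)\setminus Z$ containing $w_n$. If $f(I_n)\subset X$, then $I_n$ determines $I_{n+1}$. Otherwise $I_{n+1}$ has an endpoint in $\partial X$. Since $I_0$ recurs infinitely often, only finitely many different $I_n$ occur. Their closures cover $K$, so $Z$ is finite.

Now consider the sides of points of $K$ from which $K$ accumulates. The map $f$ sends this set of sides onto itself. The finite set of sides on which the sum diverges contains all its preimages. Hence $f$ permutes these sides, and no other side is mapped to one of them.

Let $Y$ be a short open interval on such a side, of period $\nu$. By (T), $f^\nu$ is repelling on that side, so every point of $K$ that $f^\nu$ maps into $Y$ lies in $Y$. If $Y$ is too short to contain any of $w_0,\dots,w_{\nu-1}$, the dense orbit never enters it. This is a contradiction. ∎

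*Holes and pieces.* Let $x\notin\partial M$ be an endpoint of a gap. By (R1), $f$ sends the two sides of $x$ to different sides of $f(x)$. So $x$ is not a turning point, and $f(x)$ is again an endpoint of a gap. A periodic point of $K\cap\partial M$ has its whole orbit in $\partial M$, because an interior point mapped to $\partial M$ is critical.

At each non-periodic $x\in K\cap\partial M$, take a short interval of $X$ running from $x$ to the near end of a gap. Attach to $X$ its mirror image in $x$, and extend $f$ and $K$ symmetrically. Then $x$ becomes a turning point with $\ell\ge1$, and we count it as critical. The enlarged Cantor set has zero length, satisfies (1) and (R2), and is mapped onto the original set. We keep the name $K$ for it. Now $f$ sends every endpoint of a gap to an endpoint of a gap.

Shrink $X$ so that it is the complement of finitely many gaps, called *holes*. The other gaps are *ordinary*. By taking enough holes we arrange that:

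* each component of $X$ contains at most one critical point, which lies in $K$, and $f=\psi\circ\pi\circ\phi$ on the whole component;
* no endpoint of an ordinary gap is critical.

An ordinary gap is then mapped diffeomorphically onto a gap. By (R2) it reaches a hole after finitely many steps, and this number of steps is its *depth*. By declaring to be holes the gaps that have an endpoint in $f(\partial X)$, together with their images up to the first hole, we also arrange that $f(\partial X)\subset\partial X$. Let $\mathcal C$ be the set of critical points interior to $X$, and let
$$\sigma_N=\sum_{{\rm depth}\,G\ge N}|G|^\alpha ,$$
which tends to $0$ as $N\to\infty$.

The *pieces* of depth $n$ are the intervals left when all gaps of depth at most $n$ are removed. We write $P_n(y)$ for the one containing $y$. Pieces are nested or disjoint, and their lengths tend to zero uniformly with the depth. The pieces of depth $n+1$ are the components of the preimages in $X$ of the pieces of depth $n$.

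A piece $P$ is *ordinary* if both adjacent gaps are, and then $\hat P$ denotes the closed union of $P$ with these gaps. Suppose that $f$ maps a piece $P$ of depth $n+1$ into an ordinary piece $Q$ of depth $n$. Then $P$ is ordinary, and its adjacent gaps are mapped onto gaps adjacent to $Q$. If $P$ contains a turning point, both go to the same gap. Otherwise $f:\hat P\to\hat Q$ is a homeomorphism.

*Distortion.* From here on $C$ denotes constants that depend only on $f$ and $X$, and $\ell\ge1$ is the largest order of a critical point. If two intervals $Y,Z\subset X$ have a common point, then
$$\frac{|fY|}{|fZ|}\le C\max\Big(\frac{|Y|}{|Z|},\Big(\frac{|Y|}{|Z|}\Big)^{\ell}\Big),\tag{4}$$
because $|\pi(I)|$ is comparable to $|I|\sup_I|\pi'|$.

For a measurable subset $Z$ of $T=[a,b]$, define the hyperbolic length
$$h(Z,T)=\int_Z\Big(\frac1{y-a}+\frac1{b-y}\Big)dy .$$
If $Z$ is an interval and $Y_1,Y_2$ are the components of $T\setminus Z$, this equals $\log(1+|Z|/|Y_1|)+\log(1+|Z|/|Y_2|)$. If $T\subset X$ contains no critical point, then
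$$h(Z,T)\le h(fZ,fT)+C|Z|^\alpha,\qquad h(Z,T)\le e^{C|T|^\alpha}h(fZ,fT).\tag{5}$$
To see this, note that $\pi$ has non-positive Schwarzian derivative, so it does not decrease $h$. For the diffeomorphisms, $\phi'(y)(y-a)/(\phi(y)-\phi(a))=1+O(|y-a|^\alpha)$ and $\int_Z|y-a|^{\alpha-1}dy\le C|Z|^\alpha$, and likewise at $b$.

For $P$ and $Q$ as above, with or without a critical point, and for an interval $Z\subset P$,
$$h(Z,\hat P)\le C\,h(fZ,\hat Q)^{1/\ell}\qquad\text{if }h(fZ,\hat Q)\le1 .\tag{6}$$
This follows from (4), since the image of each component of $\hat P\setminus Z$ joins $fZ$ to an end of $\hat Q$.

Suppose that $f^n$ has no critical point on $T$ and that $\sum_{i<n}|f^iT|^\alpha$ is bounded. By (5), $f^n$ decreases the cross-ratios $e^h-1$ inside $T$ by at most a bounded factor. The Koebe principle [13, §IV.1] then says that $f^n$ has bounded distortion on any interval $Z$ for which $h(f^nZ,f^nT)$ is bounded.

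Finally put $\lambda(Z,x)=\int_Z dy/|y-x|$. Let $x$ and $Z$ lie in one component of $X$, with $Z$ and the critical point on the same side of $x$. If the critical point is a turning point, assume that $Z$ does not extend beyond the other preimage of $f(x)$. Let $Z'$ be the part of $Z$ on the monotone branch through $x$. Then
$$\lambda(Z,x)\le\lambda(fZ',fx)+C .\tag{7}$$
The diffeomorphisms change $\lambda$ by a bounded amount, so by scaling we may take $f=\pi$ and $x=-1$. On $[-1,-1/2]$ the map is a diffeomorphism, and $[-1/2,1]$ contributes at most $\log4$. Points $y>1$ occur only for an inflection, and there $1/(y+1)\le\pi'(y)/(\pi(y)+1)$.

*Windows.* The next lemma converts contraction near a critical point into smallness of a gap. A pair of integers $0\le m<m'$ is a *$\kappa$-window* for $c\in\mathcal C$ if there is a piece $V\ni c$ such that:

* $V$ has depth at most $m'$, and both adjacent gaps have depth greater than $m$;
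* $h(Z,\hat V)\le\kappa$ for every piece $Z\subset V$ of depth $m'$.

**Lemma 2.** *Put $\theta=\ell^{-\#\mathcal C}$ and let $\kappa$ be small. Suppose that $c$ has $\kappa$-windows with $m_1<m_1'\le m_2<\dots\le m_k<m_k'$, and that some iterate of the gap $G$ lies in $P_{m_k'}(c)$. Then $|G|\le C(C\kappa^\theta)^k$.*

*Proof.* The pieces of the windows are nested, $V_1\supset\dots\supset V_k$. Let $n_a$ be the depth of $V_a$, and let $e_a$ be the first time that $G$ enters $V_a$, so that $e_1\le\dots\le e_k$. Let $W_a\supset R_a$ be the pieces containing $G$ of depths $e_a+n_a$ and $e_a+m_a'$.

The pieces $P_{e_a-i+n_a}(f^iG)$, $0\le i\le e_a$, are ordinary. They are also disjoint, since an inclusion between two of them would give an earlier entry to $V_a$. So at most $\#\mathcal C$ of them contain a critical point. Because $K$ has zero length, $|P|^\alpha\le\sum_{G'\subset P}|G'|^\alpha$ for every piece $P$. The sum of $|\hat P|^\alpha$ over these disjoint pieces is therefore at most $3\sigma_1$.

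Now (5) and (6) give $h(R_a,\hat W_a)\le C\kappa^\theta$, and so $|R_a|\le C\kappa^\theta|\hat W_a|$. The gaps adjacent to $W_{a+1}$ have depth greater than $e_{a+1}+m_{a+1}\ge e_a+m_a'$. Hence $\hat W_{a+1}\subset R_a$, and the $k$ estimates multiply. ∎

*Copies.* Fix a small $\delta>0$ and choose $N\ge1$ with $\sigma_N\le\delta$. Constants written $C_\delta$ may depend on $\delta$ and on the choices that follow. Constants written $C$ do not.

Let $x$ be an endpoint of one of the finitely many gaps $G_0$ of depth $N$. It lies outside the finite invariant set $\partial X$, and its orbit enters that set. So $x$ is not periodic, and for some $\nu$ the point $z=f^\nu(x)$ is fixed by $f^\nu$.

Choose $m_*$ large. For $m\ge m_*$ and $y$ in the orbit of $x$, the map $f$ sends $P_{m+1}(y)$ and the gap at its far end homeomorphically onto $P_m(fy)$ and the gap at its far end. It has no critical point there except possibly $y$. Take $m_0>m_*$ congruent to $m_*$ modulo $\nu$, and for $t\ge0$ put
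$$m_t=m_0+t\nu,\qquad \Pi^t=P_{m_t}(x).$$
Let $A^t$ be the gap at the far end of $\Pi^t$. The maps $f^{m_t-m_*}$ send all the $A^t$ onto one gap, and we choose points $y^t\in A^t$ with a common image. Let $S^t$ be the interval between $y^{t+1}$ and $y^t$, and let $T^t$ be the closed interval spanned by $A^{t+1}$ and $A^t$.

The map $f^{m_t-m_*}$ sends $(S^t,T^t)$ diffeomorphically onto a fixed pair $(S^*,T^*)$. Its distortion is bounded independently of $t$ and $m_0$, for the following two reasons.

* After the first $\nu$ steps the images of $T^t$ stay away from the critical points, and each gap lies in at most $2\nu$ of them. By (1), the sum of their lengths to the power $\alpha$ is bounded.
* For the first $\nu$ steps, $|(f^\nu)'(y)|$ is comparable to a power of $|y-x|$. The two ends of $f^\nu(T^t)$ are at comparable distances from $z$, since $f^\nu$ is bi-Lipschitz near $z$. So the two ends of $T^t$ are at comparable distances from $x$.

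We take $m_0$ so large that every $A^t$ has depth at least $N$, and that $\Pi^0$ contains no $f^i(x)$ with $i\ge1$. Then
$$y\in\Pi^t,\quad f^i(y)\in\Pi^0,\quad i\ge1\quad\Longrightarrow\quad i>t\nu ,\tag{8}$$
because $f^i(y)$ and $f^i(x)$ share a piece of depth $m_0$ when $i\le t\nu$.

Call $S$ a *copy* if some $f^j$ maps a pair $(S,T)$ diffeomorphically onto a pair $(S^t,T^t)$, with the orbit of $T$ staying in $X$.

**Lemma 3.** *If $m_0$ is large enough, every copy satisfies $h(S,T)\le C_\delta$ and is mapped onto $S^*$ with distortion at most $C_\delta$. Moreover, let $V\subset S$ be a piece of depth $j+m_{t+1}$, and let $Z\subset V$ be a piece of depth at least $j+m_{t+1}+p$. Then $h(Z,\hat V)\le\chi(p)$, where $\chi(p)\to0$ as $p\to\infty$, uniformly over all copies.*

*Proof.* Let $H$ bound $h(S^t,T^t)$ independently of $t$ and $m_0$. We show by induction that $h\le H+1$ along the pullback. If this holds at one step, the second part of (5) gives $h\le C(H+1)$ at the next. There the pullback of $S^t$ is at most a constant times as long as that of $A^t$, and the constant does not depend on $m_0$.

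The pullbacks of $A^t$ are distinct gaps whose depths tend to infinity with $m_0$. So for large $m_0$ the errors in the first part of (5) add up to less than $1$, which closes the induction. The same comparison with gaps bounds $\sum|f^iT|^\alpha$, and the Koebe principle bounds the distortion.

The interval $\hat V\subset T$ is mapped onto $\hat V^*\subset T^*$, where $V^*$ is one of finitely many pieces. The piece $Z$ is mapped into a piece of depth $m_*+p$ inside $V^*$. The last claim now follows from the second part of (5). ∎

*Pulling back along a gap.* Let $G$ have depth $N+n$, and put $G_j=f^{n-j}(G)$ for $0\le j\le n$. The following construction is made separately for each end $x$ of $G_0$. Let $x_j$ be the end of $G_j$ that is mapped to $x$, and let $\Pi_j^t=P_{m_t+j}(x_j)$. This piece is ordinary, and its adjacent gaps have depth at least $N+j$.

Call $j\ge1$ a *critical time* if $\Pi_j^0$ contains a critical point $c$. Its *index* is the largest $t$ with $c\in\Pi_j^t$. The time is *new* if no earlier critical time has the same index. Let $I_j$ be the set of indices of the critical times up to $j$. Let $\tau_j$ be the largest of these that comes from a turning point, with $\tau_j=-1$ if there is none. There are two cases.

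**(i)** If $t>\tau_j$, then $f^j$ maps $\hat\Pi_j^t$ homeomorphically onto $\hat\Pi^t$. Let $E_j^t=F_j^t$ be the preimage there of the interval from $x$ to $y^t$.

**(ii)** If $t\le\tau_j$, then $\Pi_j^t=\Pi_j^{\tau_j}$, and the gap $G_j^*$ at its far end is another preimage of $G_0$. Indeed, at the turning time $i$ of index $\tau_j$ all these pieces run from $x_i$ to the other preimage of $x_{i-1}$, and both properties persist under pullback. Let $F_j^t=\Pi_j^t$ and $E_j^t=\Pi_j^t\cup G_j^*$.

If $t>\tau_j$ and $t\notin I_j$, then $S_j^t=E_j^t\setminus E_j^{t+1}$ is a copy, because any critical point in $\Pi_i^t$ with $i\le j$ is interior to $\Pi_i^{t+1}$. Let $B_j^t$ be what remains of $F_j^t$ when all such copies are removed. Let $J_j^t$ be the smallest interval containing $x_j$ and $B_j^t$. We measure how short $E_j^t$ is, and how much of it has been spoiled, by
$$u_j^t=\log\Big(1+\frac{|G_j|}{|E_j^t|}\Big),\qquad \lambda_j^t=\lambda(B_j^t,x_j).$$

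If $J_j^t$ is not a point, let $s$ be the least element of $I_j$ with $s\ge\max(t,\tau_j)$. Then
$$J_j^t=F_j^s,\qquad\lambda_j^t-\lambda_j^{s+1}=\log\big(|J_j^t|/|E_j^{s+1}|\big).\tag{9}$$
Replacing $t$ by $s+1$ will be called a *cut*.

We now choose levels $0=t_0\le t_1\le\dots\le t_n$. Call $j$ an *event* if $\Pi_j^{t_{j-1}}$ contains a critical point. If $j$ is not an event, let $t_j=t_{j-1}$. At an event, start with $t=t_{j-1}$ and cut for as long as
$$|J_j^t|>\delta\min(|G_j|,|E_j^t|).\tag{10}$$
The final value of $t$ is $t_j$. We omit the superscript when it equals $t_j$.

Just after an event, $h(J_j,G_j\cup E_j)\le3\delta$. Between events, $B_j$, $J_j$ and $E_j$ are pulled back diffeomorphically. At each such step, by induction, the second part of (5) keeps this hyperbolic length below $\log 2$, so $|J_j|\le|G_j|$. The errors in the first part of (5) then total at most $C\sigma_N$. Thus for all $j$
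$$h(J_j,G_j\cup E_j)\le C\delta,\qquad |J_j|\le\min\big(|G_j|,\tfrac12|E_j|\big).\tag{11}$$

We mark the right and left ends of $G$, and their images, by $+$ and $-$. Counting both ends, let $q$ be the number of new critical times, and let $k$ be the number of events that are not new.

**Lemma 4.** *There is a quantity $\Delta=Ck+C_\delta(q+1)$ such that for all $j$*
$$u_j^++u_j^-+\lambda_j^++\lambda_j^-\le\Delta .\tag{12}$$
*Suppose also that $t=t_n\le\tau_n$ at the $+$ end, and let $i$ be the last time at which $\Pi_i^t$ contains a turning point. Then $v_j=\log(1+|G_j|/|\Pi_j^t|)$ satisfies*
$$v_n\le v_i+2\Delta .\tag{13}$$

*Proof.* At $j=0$ the sum in (12) is at most $C_\delta$. It can increase in four ways.

1. *Pulling back $u$.* We have $u_j^++u_j^-=h(G_j,E_j^-\cup G_j\cup E_j^+)$. At a step that is an event for neither end, this grows by at most $C|G_j|^\alpha$, by (5). At any other step, $f(E_j^{t_{j-1}})$ equals $E_{j-1}$ or contains $G_{j-1}$. So by (4) each $u$ grows by at most $C$ before the cuts.

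2. *Pulling back $\lambda$ between events.* By (11), $\lambda_j\le h(B_j,E_j)\le\lambda_j+\log2$. By (5), over a stretch without events for that end, $\lambda_j$ grows by at most $\log 2+C\sum|G_j|^\alpha$.

3. *Pulling back $\lambda$ at an event of index $s$.* The part of $B_j^{t_{j-1}}$ on the monotone branch through $x_j$ is mapped into $B_{j-1}$, or into $B_{j-1}\cup S_{j-1}^s$ if the time is new. By Lemma 3, $\lambda(S_{j-1}^s,x_{j-1})\le C_\delta$ in that case. By (7) the increase is at most $C$, or at most $C_\delta$ if the time is new.

4. *Cutting.* By (9) and (10), a cut increases $u+\lambda$ by at most $\log(2/\delta)$. Each cut passes a different index, so there are at most $q$ cuts.

Adding these contributions gives (12).

For $i<j\le n$, the map $f$ sends $\Pi_j^t$ homeomorphically onto $\Pi_{j-1}^t$, and $\Pi_j^t$ can contain a critical point only at an event. So the same accounting applies to $v_j+u_j^-+\lambda_j^-$. This sum grows by at most $\Delta$ between times $i$ and $n$, and (13) follows from (12). ∎

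**Lemma 5.** *Given $\varepsilon>0$, one can choose $\delta$ so that $\Delta\le\varepsilon\log(1/|G|)$ for all sufficiently deep gaps $G$.*

*Proof.* Let $j$ be a critical time with critical point $c$ and index $s$. We show that $(j,\,j+m_{s+1}+p)$ is a window for $c$ in two cases.

Suppose first that $j$ is new. Then $f(c)$ lies in the copy $S_{j-1}^s$. Take $V=P_{j+m_{s+1}}(c)$. Lemma 3 and (6) give a $\kappa$-window with $\kappa=C\chi(p)^{1/\ell}$. For fixed $\delta$, this $\kappa$ is as small as we like when $p$ is large.

Suppose next that $j$ is an event and is not new. Take $V=\Pi_j^t$ with $t=t_{j-1}$, and choose $p$ with $\chi(p)\le\delta$. Since $s\in I_{j-1}$, a piece of depth $j-1+m_{s+1}+p$ in $\Pi_{j-1}^t$ lies either in $J_{j-1}$ or in a copy $S_{j-1}^{t'}$ with $t'<s$. By (11) or Lemma 3, its hyperbolic length in $\hat\Pi_{j-1}^t$ is at most $C\delta$. By (6) we get a $\kappa$-window with $\kappa=C\delta^{1/\ell}$.

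These windows hardly overlap. Let $j<j'<j''$ be critical times for the same end and the same $c$, and let $s$ be the index of $j$. Since $f^j(c)\in\Pi^s$ and $f^{j'}(c)\in\Pi^0$, (8) gives $j'-j>s\nu$. Also $f^{j''-j'}(c)\in P_{j'}(c)$, and $c$ is not periodic. So $j''-j'\ge m_1+p$ once $j$ exceeds some $j_0(\delta,p)$, and then
$$j''\ge j+m_{s+1}+p,\qquad G_{j''}\subset P_{j''}(c).$$

Fix one end, one $c$ and one of the two cases. Discard the times up to $j_0$ and the last two times, and keep every second one of the rest. Lemma 2 applies to their windows. With $d=\log(1/|G|)$, the number of times in question is therefore at most
$$j_0+2+\frac{2(d+C)}{\log(1/(C\kappa^\theta))}.$$
It follows that $k\le Cd/\log(1/\delta)+C_\delta$, and that $q=o(d)$ for fixed $\delta$. The coefficient of $k$ in $\Delta$ does not depend on $\delta$, so a small enough $\delta$ proves the lemma. ∎

We can now show that a deep gap has either many copies or a mirror image of itself next to it.

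**Lemma 6.** *Let $0<8\varepsilon\le\eta<1$, and choose $\delta$ by Lemma 5. If $G$ has sufficiently large depth $D$ and $0<\rho\le|G|$, then one of the following holds.*

**(a)** *The interval of length $C_\delta\rho^{1+\eta}$ to the right of $G$ contains non-overlapping copies of total length at least $\rho^{1+2\eta}$.*

**(b)** *The piece $\Pi$ of depth $D$ to the right of $G$ ends at another gap $G^*$ of depth $D$, with $|G^*|\ge\rho^\varepsilon|G|/2$. For some $1\le b\le D$ and $c\in\mathcal C$, the map $f^{D-b}$ sends $\hat\Pi$ homeomorphically onto $\hat P_b(c)$, and $(b-1,b)$ is a $\rho^{\eta/2}$-window for $c$.*

*Proof.* We work at the $+$ end, and we have $\Delta\le\varepsilon\log(1/\rho)$.

Suppose that $|F_n|\ge\rho^\eta|G|$. The points of $F_n$ whose distance from $x_n$ is between $\rho^{1+\eta+2\varepsilon}$ and $\rho^{1+\eta}$ have $\lambda$-measure $2\varepsilon\log(1/\rho)$. By (12), at most half of this measure belongs to $B_n$. The rest lies in copies and has length at least $\rho^{1+2\eta}$. By Lemma 3, the length of a copy is at most $C_\delta$ times its distance from $x_n$. This gives (a).

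Suppose instead that $|F_n|<\rho^\eta|G|$. By (12), $|E_n|\ge\rho^\varepsilon|G|$, so we are in case (ii) and $F_n=\Pi$. The bound on $|G^*|$ follows from (11). By (13),
$$v_i\ge(\eta-2\varepsilon)\log(1/\rho).$$
At time $i$ the two gaps adjacent to $\Pi_i^{t_n}$ have depth $b=N+i$. They are mirror images in the coordinate $\phi$, so their lengths are comparable. Hence $\Pi_i^{t_n}=P_b(c)$ has hyperbolic length at most $C\rho^{3\eta/4}\le\rho^{\eta/2}$ in $\hat P_b(c)$. This gives (b). ∎

*Proof of the theorem.* Fix $0<\eta<1$. Choose an integer $\Lambda>2^{\#\mathcal C(1+3/(\theta\eta))}$, put $\varepsilon=\eta/(8\Lambda)$, and choose $\delta$ by Lemma 5.

Let $r$ be small, let $\rho=r^{1+\eta}$, and let $G^1$ be a gap with $r\le|G^1|<2r$ and depth $D$. As long as (b) holds for $G^a$ and (a) does not, let $G^{a+1}=(G^a)^*$. For $a\le\Lambda$ we have $|G^a|\ge(\rho^\varepsilon/2)^\Lambda r\ge\rho$, so Lemma 6 continues to apply. We claim that (a) holds for some $G^a$ with $a\le\Lambda$.

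If not, we obtain pieces $\Pi_a$, depths $b_a$ and critical points $c_a$ for $1\le a\le\Lambda$. The whole chain lies in one piece of depth $D-1$. Suppose that $b_a=b_{a'}=b$ with $a<a'$. The image of the chain under $f^{D-b}$ lies in one piece, so $c_a=c_{a'}$. Then $f^{D-b}$ has a turning point between $\Pi_a$ and $\Pi_{a'}$. This point lies in some intermediate $\Pi_{a''}$, and so $b_{a''}>b$.

Thus between any two equal terms of the sequence $b_a$ there is a larger one. By induction, such a sequence with $w$ distinct values has fewer than $2^w$ terms. By the choice of $\Lambda$, some critical point $c$ occurs with more than $1+3/(\theta\eta)$ distinct depths. If $b$ is the largest of them, an iterate of $G^1$ lies in $P_{b-1}(c)$. Lemma 2, applied to the windows of the other depths, gives $r\le{\rm const}\cdot r^{3/2}$. This is false for small $r$, which proves the claim.

It remains to build an expanding set. By transitivity, the points of $K\cap M$ that have a neighborhood which is a diffeomorphic image of a subinterval of $\operatorname{int}S^*$, with orbit in $X$, form an open dense subset of $K\cap M$. There are finitely many intervals $S^*$. So there is one closed interval $Q\subset M$, with interior meeting $K$, that is such an image for all of them. By Lemma 3, each copy $S$ contains in its interior an interval that an iterate of $f$ maps diffeomorphically onto $Q$. The absolute value of the derivative lies between $C_\delta^{-1}/|S|$ and $C_\delta/|S|$.

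Fix a piece $P\subset\operatorname{int}Q$ and a number $0<\beta'<\beta$. By Lemma 1, there are arbitrarily small $r$ for which $P$ contains at least $r^{-\beta'}$ gaps with length in $[r,2r)$. By the claim, each of them leads to a gap in $P$ that has length at least $\rho$ and satisfies (a). At most $\Lambda$ of them lead to the same gap.

The right endpoints of these final gaps are at least $\rho$ apart. So for small $r$ the copies supplied by (a) do not overlap, and they lie in $Q$. For $0<\beta''\le1$ they satisfy
$$\sum_S|S|^{\beta''}\ge\Lambda^{-1}r^{-\beta'}\rho^{(1+2\eta)\beta''}.$$
If $(1+\eta)(1+2\eta)\beta''<\beta'$, the right side tends to infinity as $r\to0$. We then have finitely many inverse branches $g_i:Q\to Q$ of iterates of $f$, with disjoint images, such that
$$\sup|g_i'|\le\tfrac12,\qquad\sum_i(\inf|g_i'|)^{\beta''}\ge1 .$$
The limit set of such a system has Hausdorff dimension at least $\beta''$ [16, Proposition 9.7]. It lies in $K\cap M$ by (R2), and its forward orbit is a compact uniformly expanding set. Hence $\beta_{\rm hyp}\ge\beta''$. Letting $\eta\to0$ and $\beta'\to\beta$ proves (3) and the theorem. ∎

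*Proof of the corollary.* A compact transitive set is finite, contains an interval, or is a Cantor set. Only the last case needs proof, and it suffices to verify (R2). We use two results of Martens, de Melo and van Strien [17], [13, Chapter IV, Theorems A and B]. For such a map, an interval with pairwise disjoint images converges to a cycle, and the cycles that are not hyperbolic repelling have bounded period.

Take $X\subset U$ to be the complement of finitely many gaps, with no critical point in $X\setminus K$. By (R1), $f$ maps each gap in $X$ diffeomorphically onto a gap. Suppose that a gap stays in $X$ forever. If its images were all distinct, they would converge to a cycle in $K$, contradicting (T). So the gap is eventually periodic.

The closure of a periodic gap contains a periodic point that is not hyperbolic repelling, so the periods of such gaps are bounded. If there were infinitely many of them, the intervals between nearby ones would contradict (T). Removing the finitely many periodic gaps from $X$ gives (R2). ∎

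## 4 Conclusion

For repellers on the interval, the equality of the two dimensions requires neither an exponentially decaying scaling function nor any other form of expansion. A Lipschitz derivative and non-flat critical points are enough. When the set has zero length, the common dimension can be approximated from within by uniformly expanding subsets, to which the usual thermodynamic formalism applies. In particular, intermittency does not separate the dimensions for a smooth map. The examples of section 2 show that it can do so for a $C^{1+\alpha}$ map, and that a flat critical point can do so for a $C^\infty$ map.

The theorem has two limits. For $\alpha<1$ it complements the results for uniformly expanding maps [3, 4] and does not contain them, since those need no condition like (1). It also uses (R1) in an essential way, to make the ends of the gaps eventually periodic. It therefore does not cover invariant sets that lack this property, such as those obtained by cutting an arbitrary hole in the interval.
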